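\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BVA}{\mathrm{BV}^{\mathbb{A}}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Cc}{\mathrm{C}_c}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{Area-strict continuity of $u$-dependent functionals\\ holds exactly for complex-elliptic operators}
\author{Claude}
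\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rindler and Shaw showed that $u\mapsto\int_\Omega f(x,u,\nabla u)\dd x$ has an area-strictly continuous extension to $\BV$ when $f$ has critical growth and a strong recession function. We prove that the gradient may be replaced in their theorem by a first order operator $\A$ with constant coefficients if and only if $\A$ is $\C$-elliptic. This covers the symmetric gradient and, in dimension at least three, its trace-free part. The hypotheses on $f$ are also weakened: the recession function is needed only on the wave cone of $\A$, and only after discarding sets of small $(d-1)$-dimensional Hausdorff content. The proof uses neither a chain rule nor one-dimensional slices of $u$. It rests on an estimate for conical Riesz potentials of $|\A u|$ and on a second moment identity which determines how a strictly convergent sequence crosses a jump.
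\end{abstract}

\section{Introduction}

Let $d\geq2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and consider the operator $\A u=\sum_{i=1}^d\A_i\partial_iu$ with coefficients $\A_i\in\R^{l\times m}$. Minimising sequences for a coercive functional
\begin{equation}\label{basic}
u\mapsto\int_\Omega f(x,u(x),\A u(x))\dd x
\end{equation}
of linear growth lead to the space $\BVA(\Omega)$ of maps $u\in\Lp^1(\Omega;\R^m)$ for which $\A u$ is a finite measure. This space is $\BV$ for the gradient, and it is the space $\mathrm{BD}$ of plasticity theory for the symmetric gradient. One must then decide which value \eqref{basic} should take when $\A u=\A^au\,\mathcal L^d+\A^su$ has a singular part.

Say that $u_j\to u$ \textbf{strictly} if $u_j\to u$ in $\Lp^1$ and $|\A u_j|(\Omega)\to|\A u|(\Omega)$, and \textbf{area-strictly} if $u_j\to u$ in $\Lp^1$ and
\[
\int_\Omega\sqrt{1+|\A^au_j|^2}\dd x+|\A^su_j|(\Omega)\to\int_\Omega\sqrt{1+|\A^au|^2}\dd x+|\A^su|(\Omega).
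\]
Smooth maps are area-strictly dense, so \eqref{basic} has at most one area-strictly continuous extension from smooth maps to $\BVA(\Omega)$. For $\A=\nabla$, Rindler and Shaw~\cite{RS} proved that it exists if $f$ is continuous, $|f|\leq C(1+|y|^{1^*}+|A|)$ with $1^*:=d/(d-1)$, and $f$ has a strong recession function $f^\infty$. They also treated Carath\'eodory integrands, allowing an $\Hd$-null set of exceptional points $x$. Their extension is the case $\A=\nabla$ of
\begin{equation}\label{functional}
\mathcal F[u]:=\int_\Omega f(x,u,\A^au)\dd x+\int_\Omega\int_0^1f^\infty\big(x,u^\theta(x),p_u(x)\big)\dd\theta\dd|\A^su|(x).
\end{equation}
Here $p_u:=\mathrm d\A u/\mathrm d|\A u|$, and $u^\theta$ equals $\theta u^++(1-\theta)u^-$ at jump points and the approximate limit of $u$ elsewhere.

If $f$ does not depend on $u$, such results follow for every $\A$ from Reshetnyak's theorem, see~\cite{KR,BDG}. The dependence on $u$ is handled in~\cite{RS}, and in the later theory of~\cite{RS2}, through the liftings of Jerrard and Jung~\cite{JJ}, which are built on the chain rule in $\BV$. For other operators $\A(\Phi\circ u)$ involves the full gradient of $u$, which need not be a measure. We know of no earlier version of the theorem beyond the gradient.

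Write $\A(\zeta):=\sum_i\zeta_i\A_i$. The operator is \textbf{elliptic} if $\A(\xi)$ is injective for all $\xi\in\R^d\setminus\{0\}$, and \textbf{$\C$-elliptic} if $\A(\zeta)$ is injective on $\C^m$ for all $\zeta\in\C^d\setminus\{0\}$. Its \textbf{wave cone} is $\Lambda_\A:=\{\A(\xi)a:\xi\in\R^d,\ a\in\R^m\}$. We denote Hausdorff content by $\Hd_\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $\A$ be $\C$-elliptic. Let $f\colon\Omega\times\R^m\times\R^l\to\R$ be a Borel function, continuous in $(y,A)$ for almost every $x$, such that:
\begin{enumerate}
\item[\rm(H1)] $|f(x,y,A)|\leq\alpha(x)+C(|y|^{1^*}+|A|)$ for some integrable $\alpha\colon\Omega\to[0,\infty)$;
\item[\rm(H2)] for each $\eps>0$ there is a Borel set $N_\eps\subset\Omega$ with $\Hd_\infty(N_\eps)<\eps$ such that
\[
f^\infty(x,y,A):=\lim_{\substack{(x',y',A')\to(x,y,A),\ x'\notin N_\eps\\ t\to\infty}}\frac{f(x',y',tA')}{t}
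\]
exists for all $x\in\Omega\setminus N_\eps$, $y\in\R^m$ and $A\in\Lambda_\A$.
\end{enumerate}
Then $\mathcal F$ is well defined, finite and area-strictly continuous on $\BVA(\Omega)$.

Conversely, if $\A$ is not $\C$-elliptic, then \eqref{basic} has no area-strictly continuous extension for $f=|y|^p$ with any $p>1$. If $\A$ is elliptic but not $\C$-elliptic, it also has none for some $f=\Phi(y)|A|$ with $\Phi\in\Cc^\infty(\R^m)$.
\end{theorem}

The theorem goes beyond~\cite{RS} for the gradient as well. There (H2) concerns only matrices of rank at most one, and it admits coefficients which are merely $1$-quasicontinuous, such as precise representatives of bounded $\mathrm W^{1,1}$ functions. For integrands $f=f(A)$, Example~\ref{exrec} shows that (H2) is necessary. We make no such claim when $f$ depends on $x$ or $y$.

The core of Theorem~\ref{main} is a statement about strict convergence. Define the \textbf{lifting} of $u$ to be the positive measure $\Gamma[u]$ on $\Omega\times\R^m\times\mathbb S^{l-1}$ given by
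\[
\int\varphi\dd\Gamma[u]:=\int_\Omega\int_0^1\varphi\big(x,u^\theta(x),p_u(x)\big)\dd\theta\dd|\A u|(x).
\]

\begin{theorem}\label{lift}
Let $\A$ be $\C$-elliptic and let $u_j\to u$ strictly in $\BVA(\Omega)$. Then:
\begin{enumerate}
\item[\rm(i)] $u^\theta$ is defined $|\A u|$-almost everywhere;
\item[\rm(ii)] $\Gamma[u_j]\to\Gamma[u]$ narrowly, that is, against bounded continuous functions;
\item[\rm(iii)] $|\A u|(N)+\sup_j|\A u_j|(N)\to0$ as $\Hd_\infty(N)\to0$, for Borel sets $N\subset\Omega$.
\end{enumerate}
\end{theorem}

In $\BV$, part (ii) is due to Jerrard and Jung~\cite{JJ} and part (iii) to Lahti~\cite{Lahti}. Part (i) is an auxiliary step, needed for \eqref{functional} to make sense. It was proved for $\mathrm{BD}$ in~\cite{ACD} and for operators which admit slicing in~\cite{Aslice}, and it is stated as a conjecture in~\cite{AS}.

Several earlier ideas enter the proof. Arroyo-Rabasa~\cite{Aplane} showed that a nonzero vector lies in the image of $\A(\xi)$ for only finitely many directions $\xi$, and deduced that measures $\A u$ of constant polar are sums of plane waves with polynomial coefficients. The link between conical energies and projections comes from Martikainen and Orponen~\cite{MO} and, in its Fourier form, from Chang and Tolsa~\cite{CT}. Our stopping argument is modelled on Calder\'on--Zygmund theory for non-doubling measures~\cite{NTV}, and the symmetrisation of a triple integral is in the spirit of~\cite{MV}.

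Section~\ref{prelims} collects known facts and constructs the kernels we need. Section~\ref{secpot} contains the potential estimate, and Section~\ref{secjump} treats sequences which converge to a single flat jump. Theorem~\ref{lift} is deduced by blow-up in Section~\ref{seclift}. Section~\ref{secfinal} proves Theorem~\ref{main} and ends with the examples which show its sharpness.

\section{Preliminaries}\label{prelims}

Until the examples of Section~\ref{secfinal}, $\A$ is $\C$-elliptic. We write $B_r=B(0,r)$ and identify an integrable function with the measure of which it is the density.

\subsection{Facts about measures and $\BVA(\Omega)$}

Reshetnyak's Continuity Theorem~\cite[Theorem~2.39]{AFP} states that, if vector measures $\nu_j$ converge weakly* to $\nu$ and $|\nu_j|(\Omega)\to|\nu|(\Omega)$, then $\int h(x,\frac{\mathrm d\nu_j}{\mathrm d|\nu_j|})\dd|\nu_j|\to\int h(x,\frac{\mathrm d\nu}{\mathrm d|\nu|})\dd|\nu|$ for all bounded continuous $h$. It applies to $\A u_j$ under strict convergence and to $(\mathcal L^d,\A u_j)$ under area-strict convergence. Hence area-strict convergence implies strict convergence, which implies that $|\A u_j|\to|\A u|$ narrowly.

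Approximate limits $\tilde u$, the jump set $J_u$, its normal $n_u$ and the one-sided limits $u^\pm$ are understood in the sense of $\Lp^1$ averages, as in~\cite{AFP}. We use the following results for $u\in\BVA(\Omega)$.
\begin{enumerate}
\item[(F1)] The kernel of $\A$ is a finite-dimensional space of polynomials. For every ball $B\subset\Omega$ of radius $r$ there is $\pi\in\ker\A$ with $\int_B|u-\pi|\dd x\leq Cr|\A u|(B)$, see~\cite{BDG}.
\item[(F2)] Smooth maps are area-strictly dense in $\BVA(\Omega)$, see~\cite{BDG}.
\item[(F3)] We have $\norm{u}_{\Lp^{1^*}(\Omega)}\leq C(\norm{u}_{\Lp^1(\Omega)}+|\A u|(\Omega))$, and the embedding into $\Lp^1(\Omega)$ is compact. See~\cite{VS,GR} and the trace theorem of~\cite{BDG}.
\item[(F4)] We have $|\A u|\ll\Hd$, the set $J_u$ is countably rectifiable, and
\[
\A u\llcorner\Theta_u=\A(n_u)(u^+-u^-)\,\Hd\llcorner J_u,\qquad \Theta_u:=\Big\{x:\limsup_{r\to0}r^{1-d}|\A u|(B(x,r))>0\Big\}.
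\]
This follows from~\cite{ADHR,AS} and the finiteness assertion of Lemma~\ref{lemL} below. It is stated in this form in~\cite[Section~3.1]{Aplane}.
\item[(F5)] We have $p_u\in\Lambda_\A$ at $|\A^su|$-almost every point. This is the theorem of~\cite{DPR}, applied to the annihilator $\mathbb Q$ defined below.
\end{enumerate}

\subsection{Facts about kernels}

Fix a unit vector $P\in\R^l$ and let
\[
Z_P:=\{\xi\in\Sph:P\in\A(\xi)\R^m\}.
\]
Let $\mathbb Q(\xi)$ be $\det(\A(\xi)^\top\A(\xi))$ times the orthogonal projection onto $(\A(\xi)\R^m)^\perp$. This is an even homogeneous polynomial with $\ker\mathbb Q(\xi)=\A(\xi)\R^m$ for $\xi\neq0$.

\begin{definition}[Transversal kernels]
A \textbf{kernel} is a smooth function on $\R^d\setminus\{0\}$, possibly vector or matrix valued, which is positively homogeneous of degree $1-d$. It is \textbf{transversal} if the support of its restriction to $\Sph$ is disjoint from $\xi^\perp$ for every $\xi\in Z_P$. We write $\mathcal T$ for the set of even, nonnegative, nonzero transversal kernels.
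\end{definition}

The Fourier transforms of kernels are the functions which are smooth away from the origin and homogeneous of degree $-1$. For $e\in\Sph$ put $X_eg(x):=\int_\R g(x+te)\dd t$, which we also view as a function on $e^\perp$. For an even kernel $k$, polar coordinates give
\begin{equation}\label{xray}
k*g=\frac12\int_{\Sph}k(e)X_eg\dd e,\qquad \hat k(\xi)=\frac{\pi}{|\xi|}\int_{\Sph\cap\xi^\perp}k\dd\mathcal H^{d-2}.
\end{equation}
Thus $\hat T\geq0$ for $T\in\mathcal T$, and $\hat T$ vanishes near $Z_P$. The \textbf{energy} of a compactly supported $g\in\Lp^2$ is
\begin{equation}\label{energy}
\mathcal E_T(g):=\int g\cdot(T*g)\dd x=\frac12\int_{\Sph}T(e)\norm{X_eg}^2_{\Lp^2(e^\perp)}\dd e=(2\pi)^{-d}\int\hat T|\hat g|^2\dd\xi.
\end{equation}
Convolutions of two vector valued functions are formed with the scalar product.

\begin{lemma}\label{lemL}
The set $Z_P$ is finite. For each $T\in\mathcal T$ there is an $\R^l$-valued kernel $L$ with $|\hat L|\leq C\hat T$ and the following property. If $U\in\Cc^\infty(\R^d;\R^m)$, the functions $\mu,\sigma$ are bounded with compact support, and $P\mu=\A U+\sigma$, then $T*\mu=L*\sigma$.
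\end{lemma}

\begin{proof}
Finiteness is proved in~\cite{Aplane}; here is a short argument. The classes $[a\otimes\zeta]$ of complex rank-one matrices with $\A(\zeta)a\in\C P$ form a projective variety. By $\C$-ellipticity, the linear form $a\otimes\zeta\mapsto P\cdot\A(\zeta)a$ has no zero on it. The variety is therefore finite.

Define $\hat L:=\hat T\,\mathbb QP/(P\cdot\mathbb QP)$. The denominator vanishes on $\Sph$ only at $Z_P$, so $\hat L$ is smooth away from the origin. It is real, even and homogeneous of degree $-1$, and it satisfies $|\hat L|\leq C\hat T$, $\hat L\cdot P=\hat T$ and $\hat L(\xi)\perp\A(\xi)\R^m$.
\end{proof}

It follows that $\mathcal T$ is nonempty and has a countable subfamily such that every transversal kernel is bounded in modulus by one of its members. The next representation formula is due to Smith~\cite{Smith}.

\begin{lemma}\label{lemK}
For every nonempty open cone there is an $\R^{m\times l}$-valued kernel $K$, whose support in $\R^d\setminus\{0\}$ lies in that cone, such that $U=K*\A U$ for all $U\in\Cc^\infty(\R^d;\R^m)$. In particular, $K$ can be taken to be transversal.
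\end{lemma}

\begin{proof}
The $m\times m$ minors of $\A(\zeta)$ vanish simultaneously only at $\zeta=0$. By the Nullstellensatz and Cramer's rule, there is $N$ such that $\partial^\beta U=\mathbb L_\beta\A U$ for $|\beta|=N$, with $\mathbb L_\beta$ homogeneous of order $N-1$. Average the identity
\[
U(x)=\frac1{(N-1)!}\int_0^\infty t^{N-1}(\partial_e^NU)(x-te)\dd t
\]
against a smooth probability density on $\Sph$ supported in the cone. This gives $U=\sum_\beta G_\beta*\partial^\beta U$, with $G_\beta$ homogeneous of degree $N-d$. Take $K:=\sum_\beta\mathbb L_\beta G_\beta$.
\end{proof}

\section{Conical potentials and aligned sequences}\label{secpot}

Fix a smooth, radially nonincreasing probability density $\phi$ which is positive exactly on $B_1$. Put $\phi_s:=s^{-d}\phi(\cdot/s)$ and $\phi_0:=\delta_0$. For $T\in\mathcal T$ and a bounded, compactly supported $\omega\geq0$, define
\[
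T^*\omega:=\sup_{s\geq0}\phi_s*T*\omega.
\]
Since $\phi_{2s}*T\geq cs^{1-d}$ on $B_s$, we have
\begin{equation}\label{density}
\omega(B(x,s))\leq Cs^{d-1}(\phi_{2s}*T*\omega)(x).
\end{equation}

\begin{proposition}\label{pot}
Let $T\in\mathcal T$, let $\omega\geq0$ be bounded with compact support, let $|g|\leq\omega$, and let $M>0$.
\begin{enumerate}
\item[\rm(i)] If $L$ is a kernel with $|\hat L|\leq C\hat T$, then
\[
\int_{\{T^*\omega\leq M\}}|L*g|\,\omega\dd x\leq CM\norm{g}_1^{1/2}\norm{\omega}_1^{1/2}.
\]
\item[\rm(ii)] Suppose that $\omega=\mu+|g|$ and $P\mu=\A U+g+b$, where $U\in\Cc^\infty(\R^d;\R^m)$ and $b$ is bounded and vanishes outside $B_2$. If $M\geq C\norm{b}_\infty$, then
\[
\omega(\{T^*\omega>M\})\leq C\norm{g}_1.
\]
\end{enumerate}
The constants depend only on $\A$, $P$, $T$ and $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: stopping radii.} The function $W(x,s):=\phi_s*T*\omega(x)$ is continuous on $\R^d\times[0,\infty)$ and vanishes at infinity. Hence
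\[
r(x):=\max\big(\{0\}\cup\{s:W(x,s)\geq M\}\big)
\]
is bounded and upper semicontinuous, and $W(x,r(x))=M$ whenever $r(x)>0$. By \eqref{density},
\begin{equation}\label{stop}
W(x,s)\leq M\quad\text{and}\quad\omega(B(x,s))\leq CMs^{d-1}\qquad\text{for }s\geq r(x).
\end{equation}
Let $x^*$ be a Borel selection of a maximiser of $y\mapsto r(y)-|x-y|/8$, and put $s(x):=r(x^*)$. Then
\begin{equation}\label{star}
r(x)\leq s(x),\qquad|x-x^*|\leq8s(x),\qquad r(y)\leq s(x)+|x^*-y|/8\quad\text{for all }y.
\end{equation}
For a Borel set $F$ define
\[
\tau_F:=\int_F\phi_{s(x)}(\cdot-x^*)\,\omega(x)\dd x,\qquad\tilde g:=\int\phi_{r(y)}(\cdot-y)\,g(y)\dd y.
\]

\emph{Step 2: energy bounds.} Let $0\leq h\leq\omega$, let $t\geq r$ be a bounded Borel function, and put $h_{[t]}:=\int\phi_{t(x)}(\cdot-x)h(x)\dd x$. By duality with the Hardy--Littlewood maximal operator, $h_{[t]}\in\Lp^2$. Since $\phi_s*\phi_{s'}\leq C\phi_{4s}$ for $s'\leq s$, symmetry and \eqref{stop} give
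\begin{align*}
\mathcal E_T(h_{[t]})&\leq2\iint_{\{t(y)\leq t(x)\}}(T*\phi_{t(x)}*\phi_{t(y)})(x-y)h(x)h(y)\dd x\dd y\\
&\leq C\int W(x,4t(x))h(x)\dd x\leq CM\norm{h}_1.
\end{align*}
Now $\tau_F\leq C(\omega\one_F)_{[18s]}$ by \eqref{star}, and $|\tilde g|\leq|g|_{[r]}$. As $T\geq0$, we obtain $\mathcal E_T(\tau_F)\leq CM\omega(F)$ and $\mathcal E_T(\tilde g)\leq CM\norm g_1$. For $L$ as in (i), the Cauchy--Schwarz inequality in Fourier space yields
\[
\Big|\int\tau_F\,L*\tilde g\dd x\Big|\leq CM\norm g_1^{1/2}\omega(F)^{1/2}.
\]

\emph{Step 3: replacing $\tilde g$ by $g$.} Write $L_s:=\phi_s*L$, so that $|\nabla L_s(z)|\leq C(s+|z|)^{-d}$. We have
\[
\int\tau_F\,L*(g-\tilde g)\dd x=\int\!\!\int_F\big[L_{s(x)}-\phi_{r(y)}*L_{s(x)}\big](x^*-y)\cdot g(y)\,\omega(x)\dd x\dd y.
\]
The bracket vanishes if $r(y)=0$. Otherwise, for $|z-(x^*-y)|\leq r(y)$, the inequalities \eqref{star} imply
\[
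2s(x)+|z|\geq s(x)+\tfrac78|x^*-y|\geq c\,(r(y)+|x-y|).
\]
The bracket is then at most $Cr(y)(r(y)+|x-y|)^{-d}$ in modulus. By \eqref{stop} and summation over dyadic annuli about $y$, the integral of this against $\omega(x)\dd x$ is at most $CM$. Together with Step 2, this proves
\begin{equation}\label{dual}
\Big|\int\tau_F\,L*g\dd x\Big|\leq CM\big(\norm g_1+\norm g_1^{1/2}\omega(F)^{1/2}\big).
\end{equation}

\emph{Step 4: proof of (i).} If $r(y)>0$ and $|x-y|\leq8r(y)$, then $M=W(y,r(y))\leq CW(x,18r(y))$. For a small constant $c$, there is thus no such $y$ when $T^*\omega(x)\leq cM$. In that case $x^*=x$ and $s(x)=0$. Hence $\tau_F=\omega\one_F$ for every $F\subset\{T^*\omega\leq cM\}$. Apply \eqref{dual} to the two parts of this set on which $L*g$ has a fixed sign, and replace $M$ by $M/c$.

\emph{Step 5: proof of (ii).} Let $F:=\{T^*\omega>M\}$. For $x\in F$ we have $r(x^*)\geq r(x)>0$, so $W(x^*,s(x))=M$. With $L$ from Lemma~\ref{lemL},
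\[
M\omega(F)=\int\tau_F\,T*\omega\dd x=\int\tau_F\,\big(L*g+T*|g|+L*b\big)\dd x.
\]
We apply \eqref{dual} to the pairs $(L,g)$ and $(T,|g|)$, and use $\norm{L*b}_\infty\leq C\norm b_\infty$. This gives
\[
\omega(F)\leq C\norm g_1+C\norm g_1^{1/2}\omega(F)^{1/2}+CM^{-1}\norm b_\infty\,\omega(F),
\]
and the assertion follows by absorption.
\end{proof}

We shall apply the proposition to blow-up sequences, which have the following property.

\begin{definition}[Aligned sequences]
A bounded sequence $(v_j)\subset\BVA(B_2)$ is \textbf{$P$-aligned} with limit $v$ if $v_j\to v$ in $\Lp^1(B_2)$ and $\A v_j-P|\A v_j|\to0$ in total variation on $B_2$.
\end{definition}

Fix $\psi\in\Cc^\infty(B_2)$ with $0\leq\psi\leq1$ and $\psi=1$ on $B_{3/2}$. For a smooth aligned sequence, the functions $\mu_j:=\psi|\A v_j|$ satisfy
\begin{equation}\label{localise}
P\mu_j=\A(\psi v_j)+\sigma_j,\qquad\sigma_j\to\sigma:=-\A(\nabla\psi)v\quad\text{in }\Lp^1.
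\end{equation}
For $w\in\BVA(B_2)$ and $x\in B_1$ put
\[
\mathcal Nw(x):=\sup_{0<r<1/4}\Big(r^{-d}\int_{B(x,r)}|w|\dd y+r^{1-d}|\A w|(B(x,r))\Big).
\]

\begin{corollary}\label{tight}
If $(v_j)$ is $P$-aligned, then $\lim_{M\to\infty}\limsup_{j\to\infty}|\A v_j|(\{\mathcal Nv_j>M\})=0$.
\end{corollary}

\begin{proof}
Suppose first that the $v_j$ are smooth. Given $\delta>0$, choose a bounded $b$ supported in $B_2$ with $\norm{\sigma-b}_1<\delta$. Put $g_j:=\sigma_j-b$ and $\omega_j:=\mu_j+|g_j|$. Take a transversal $K$ from Lemma~\ref{lemK} and $T\in\mathcal T$ with $|K|\leq T$. Then $|\psi v_j|\leq T*\omega_j+C\norm b_\infty$. In view of \eqref{density},
\[
\mathcal Nv_j\leq CT^*\omega_j+C\norm b_\infty\quad\text{on }B_1.
\]
By Proposition~\ref{pot}(ii), the double limit is at most $C\delta$, with $C$ independent of $\delta$.

For the general case, let $w_i\to w$ strictly on $B_2$. By lower semicontinuity of the variation on open balls, each compact subset of $\{\mathcal Nw>M\}$ has a neighbourhood on which $\mathcal Nw_i>M$ for all large $i$. Hence
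\[
|\A w|(\{\mathcal Nw>M\})\leq\liminf_i|\A w_i|(\{\mathcal Nw_i>M\}).
\]
By (F2) and Reshetnyak's theorem we can therefore replace $(v_j)$ by a smooth aligned sequence while lowering $|\A v_j|(\{\mathcal Nv_j>M\})$ by at most $1/j$ for $M=1,\dots,j$.
\end{proof}

\section{Transitions across a flat jump}\label{secjump}

This section shows that an aligned sequence crosses a jump along the straight segment, with its variation spread evenly over that segment.

\begin{proposition}\label{jump}
Let $n\in\Sph$ and $a,a_0\in\R^m$, and suppose that $P=\A(n)a$ is a unit vector. Let $(v_j)$ be smooth and $P$-aligned with limit $v=a_0+a\one_{\{x\cdot n>0\}}$. Then, for every bounded Lipschitz function $\Phi$ on $\R^m$,
\[
\int_{B_1}\Phi(v_j)|\A v_j|\dd x\to\Hd(B_1\cap n^\perp)\int_0^1\Phi(a_0+\theta a)\dd\theta.
\]
\end{proposition}

We keep these hypotheses throughout the section and choose coordinates with $x\cdot n=x_d$. Note that $n\in Z_P$. In \eqref{localise}, the function $b:=\sigma$ is now bounded, and $g_j:=\sigma_j-b\to0$ in $\Lp^1$. Moreover $\mu_j$ converges narrowly to $\mu:=\psi\Hd\llcorner n^\perp$. For $e_d\neq0$, the projection of $\mu$ along $e$ has the smooth density
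\[
X_e\mu(x)=|e_d|^{-1}\psi(x-x_de/e_d).
\]
For an even transversal $k$, formula \eqref{xray} thus represents $k*\mu$ by a bounded Lipschitz function.

We first discard a small part of $\mu_j$.

\begin{lemma}\label{prune}
There are $\delta_j\to0$ and Borel sets $G_j\subset F_j\subset\{|x_d|\leq\delta_j\}$ with $\mu_j(\R^d\setminus G_j)\to0$ such that $\tau_j:=\mu_j\one_{F_j}$ and $h_j:=|g_j|+\mu_j-\tau_j$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $\tau_j(B(x,r))\leq Cr^{d-1}$ for all balls. For each $T\in\mathcal T$, we have $T^*\tau_j\leq C_T$ on $F_j$ and $\int T*h_j\dd\tau_j\to0$.
\item[\rm(b)] $\int_{\Sph}T(e)\norm{X_e\tau_j-X_e\mu}_{\Lp^2(e^\perp)}^2\dd e\to0$ for each $T\in\mathcal T$.
\item[\rm(c)] $\sup_{x\in G_j}\sup_{r\geq0}|\phi_r*k*(\tau_j-\mu)(x)|\to0$ for each even transversal kernel $k$.
\item[\rm(d)] If $y_j\in G_j$ and $r_j\downarrow0$, then every local weak* limit of a subsequence of $r_j\tau_j(y_j+r_j\,\cdot)$ has the form $\mathcal L^{d-1}\otimes\gamma$ with $\gamma(\R)\leq1$.
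\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(T_i)\subset\mathcal T$ be a countable dominating family and put $\omega_j:=\mu_j+|g_j|$. By Proposition~\ref{pot}(ii) there are constants $M_i$ with $\omega_j(\{T_i^*\omega_j>M_i\})\to0$ as $j\to\infty$. If $i_j\to\infty$ and $\delta_j\to0$ slowly enough, the sets
\[
F_j:=\{|x_d|\leq\delta_j\}\cap\bigcap_{i\leq i_j}\{T_i^*\omega_j\leq M_i\}
\]
satisfy $\mu_j(\R^d\setminus F_j)\to0$. Thus $\norm{h_j}_1\to0$, and $T^*\omega_j\leq C_T$ on $F_j$ for each $T\in\mathcal T$. The growth bound follows from \eqref{density}, after enlarging the ball to one centred in $F_j$. The last assertion is Proposition~\ref{pot}(i) with $L=T$ and $g=h_j$.

(b) Lemma~\ref{lemL} gives $T*\mu_j=L*g_j+L*b$, and in the limit $T*\mu=L*b$. By Proposition~\ref{pot}(i),
\[
\mathcal E_T(\tau_j)\leq\int T*\mu_j\dd\tau_j=\int T*\mu\dd\tau_j+o(1).
\]
By \eqref{xray} and \eqref{energy}, half the integral in (b) equals $\mathcal E_T(\tau_j)-2\int T*\mu\dd\tau_j+\int T*\mu\dd\mu$. This tends to zero because $\tau_j\to\mu$ narrowly.

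(c) Let $\mathcal M_e$ be the Hardy--Littlewood maximal operator on $e^\perp$. If $|k|\leq T$, then \eqref{xray} bounds $\sup_r|\phi_r*k*(\tau_j-\mu)|$ by a constant multiple of
\[
m_j^T:=\int_{\Sph}T(e)\,\mathcal M_e(X_e\tau_j-X_e\mu)\dd e,
\]
where functions on $e^\perp$ are extended to be constant along $e$. By (b),
\[
\int m_j^T\dd\tau_j\leq C\int_{\Sph}T(e)\norm{X_e\tau_j-X_e\mu}_2\norm{X_e\tau_j}_2\dd e\to0.
\]
Also put $m_j(x):=\sup_{r>0}r^{1-d}h_j(B(x,r))$. Vitali's covering lemma and the growth bound give $\tau_j(\{m_j>t\})\leq C\norm{h_j}_1/t$. A diagonal argument provides $G_j\subset F_j$ with $\tau_j(F_j\setminus G_j)\to0$ on which $m_j$ and each $m_j^{T_i}$ tend to zero uniformly.

(d) Let $\lambda$ be such a limit. It inherits the bound $\lambda(B(x,r))\leq Cr^{d-1}$. We have $|P\tau_j-\A(\psi v_j)|\leq h_j+|b|$, and after rescaling the right hand side tends to zero in $\Lp^1_{\rm loc}$, since $m_j(y_j)\to0$ and $r_j\to0$. Hence $\mathbb Q(\xi)P\hat\lambda=0$. Writing $Z_P=\{\pm n_1,\dots,\pm n_N\}$ with $n_1=n$, we see that $\hat\lambda$ is supported in the union of the lines $\R n_i$.

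Average the translates of $\lambda$ over $n_i^\perp\cap B_R$, and let $\lambda^i$ be a weak* limit of these averages along a sequence $R\to\infty$. This positive measure satisfies the same growth bound and is invariant under translations in $n_i^\perp$. It is thus the product of $\Hd\llcorner n_i^\perp$ with a finite measure $\gamma_i$ on $\R n_i$.

Suppose that $\hat\varphi\in\Cc^\infty(\R^d)$ has support meeting none of the lines other than $\R n_i$. The Fourier transform of $\varphi*\lambda$ has compact support in $\R n_i$, so $\varphi*\lambda$ is a polynomial on each hyperplane parallel to $n_i^\perp$. Being bounded, it is constant on each of them. Hence $\varphi*\lambda=\varphi*\lambda^i$, while $\varphi*\lambda^{i'}=0$ for $i'\neq i$. It follows that $\lambda-\sum_i\lambda^i$ has Fourier support in $\{0\}$. It is therefore a polynomial, and it vanishes by the growth bound.

For every $T\in\mathcal T$, lower semicontinuity and (c) now give
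\[
\frac12\sum_i\gamma_i(\R n_i)\int_{\Sph}\frac{T(e)}{|e\cdot n_i|}\dd e=\int\phi*T\dd\lambda\leq\limsup_j\phi_{r_j}*T*\tau_j(y_j)\leq\frac12\int_{\Sph}\frac{T(e)}{|e\cdot n|}\dd e.
\]
Since $T$ is arbitrary, $\gamma_i(\R n_i)|e\cdot n|\leq|e\cdot n_i|$ for all $e$ outside the hyperplanes $n_1^\perp,\dots,n_N^\perp$, and then for all $e$ by continuity. Thus $\gamma_1$ has mass at most $1$. For $i\neq1$, a choice of $e\in n_i^\perp\setminus n^\perp$ shows that $\gamma_i=0$.
\end{proof}

Call a transversal kernel \textbf{one-sided} if it vanishes on $\{x_d\leq0\}$. Such a kernel has the same integral over each hyperplane $\{x_d=t\}$ with $t>0$, namely
\[
[k]:=\int_{\Sph}k(e)e_d^{-1}\dd e.
\]
The next identity takes the place of the chain rule.

\begin{lemma}\label{moment}
For every scalar one-sided kernel $k$,
\[
\int(k*\tau_j)^2\dd\tau_j\to\frac13[k]^2\int\psi^2\dd\mu.
\]
\end{lemma}

\begin{proof}
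Put $\check k(z):=k(-z)$, $V_j:=k*\tau_j$ and $\check V_j:=\check k*\tau_j$. Fix $T\in\mathcal T$ with $T(z)\geq|z|^{1-d}$ on a conical neighbourhood of the support of $k$. We use repeatedly that $|k|*\tau_j$ and $|\check k|*\tau_j$ are uniformly bounded on $F_j$. The main point is to prove that
\begin{equation}\label{claim}
\int V_j^2\dd\tau_j=2\int V_j\check V_j\dd\tau_j+o(1).
\end{equation}

\emph{Step 1: ordering two points.} Let $H(t):=\int_{\{z_d<t\}}\phi\dd z$, so that $H(t)+H(-t)=1$. Fix a small $\eps>0$. For $k(x-y)\neq0$ write $r:=x_d-y_d>0$ and
\[
R_j(x,y):=\int k(x-z)H\Big(\frac1\eps\log\frac{x_d-z_d}{x_d-y_d}\Big)\dd\tau_j(z).
\]
Exchanging $y$ and $z$ shows that
\begin{equation}\label{order}
\int V_j^2\dd\tau_j=2\iint k(x-y)R_j(x,y)\dd\tau_j(x)\dd\tau_j(y).
\end{equation}

\emph{Step 2: moving the base point from $x$ to $y$.} With $\eta:=(x-y)/r$, we have
\[
R_j(x,y)-\phi_{\eps r}*V_j(y)=\int\Psi_\eta(\zeta)\,r\tau_j(y+r\zeta)\dd\zeta,
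\]
where
\[
\Psi_\eta(\zeta):=k(\eta-\zeta)H\big(\eps^{-1}\log(1-\zeta_d)\big)-(\phi_\eps*k)(-\zeta)
\]
and the first term is read as zero for $\zeta_d\geq1$. The parameter $\eta$ stays in a compact subset of $\{\eta_d=1\}$. The function $\Psi_\eta(\zeta)$ is jointly continuous. For large $|\zeta|$ the factor $H$ equals $1$ wherever $k(\eta-\zeta)\neq0$, so $|\Psi_\eta(\zeta)|\leq C_\eps(1+|\zeta|)^{-d}$. Its integral over $\{\zeta_d=t\}$ is
\[
[k]\Big(H\big(\eps^{-1}\log(1-t)\big)-H(-t/\eps)\Big),
\]
which vanishes for $|t|>2\eps$ and is $O(\eps)$ otherwise.

The growth bound on $\tau_j$ gives $|R_j(x,y)-\phi_{\eps r}*V_j(y)|\leq C_\eps$, and it makes the tails of the integral uniformly small. For $x,y\in F_j$ we have $r\leq2\delta_j$. Compactness and Lemma~\ref{prune}(d) therefore yield
\[
\limsup_j\ \sup\big\{|R_j(x,y)-\phi_{\eps r}*V_j(y)|:x\in F_j,\ y\in G_j,\ k(x-y)\neq0\big\}\leq C\eps.
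\]
As $\tau_j(F_j\setminus G_j)\to0$, we may replace $R_j(x,y)$ in \eqref{order} by $\phi_{\eps r}*V_j(y)$, with an error of at most $C\eps+o(1)$.

\emph{Step 3: removing the mollifier.} We now replace $\phi_{\eps r}*V_j(y)$ by $V_j(y)$. Split $k$ into its even and odd parts $k^{\rm e}$ and $k^{\rm o}$. The difference $(k^{\rm e}-\phi_{\eps r}*k^{\rm e})*\tau_j(y)$ is bounded on $F_j$. It tends to zero uniformly on $G_j$, by Lemma~\ref{prune}(c) and the Lipschitz continuity of $k^{\rm e}*\mu$. The even part thus contributes $o(1)$.

For the odd part put $D_s:=k^{\rm o}-\phi_s*k^{\rm o}$. Fix $x\in F_j$ and write $s_y:=\eps(x_d-y_d)$. We claim that
\begin{equation}\label{odd}
\Big|\iint k(x-y)D_{s_y}(y-z)\dd\tau_j(y)\dd\tau_j(z)\Big|\leq C\sqrt\eps.
\end{equation}
The integral converges absolutely, since $|D_s|\leq C(T+\phi_s*T)$. Consider first the pairs with $|y-z|>\sqrt\eps\max\{|x-y|,|x-z|\}$. For these, $|y-z|>s_y/\sqrt\eps$ and $|D_{s_y}(y-z)|\leq Cs_y|y-z|^{-d}$. By the growth bound they contribute at most $C\sqrt\eps$.

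The remaining pairs form a symmetric set. Since $D_s$ is odd, on that set we may replace the integrand by half of
\[
\big(k(x-y)-k(x-z)\big)D_{s_y}(y-z)+k(x-z)\big(D_{s_y}-D_{s_z}\big)(y-z).
\]
Only pairs for which $k(x-y)$ or $k(x-z)$ is nonzero matter. For these, $s_y$ and $s_z$ are positive and $s_y/s_z=1+O(\sqrt\eps)$, so $|\phi_{s_y}-\phi_{s_z}|\leq C\sqrt\eps\,\phi_{4s_z}$. The expression is thus bounded in modulus by
\[
C\sqrt\eps\,T(x-y)\,(T+\phi_{s_y}*T)(y-z)+C\sqrt\eps\,T(x-z)\,(\phi_{4s_z}*T)(y-z).
\]
Integrate the first term first in $z$, and the second term first in $y$. The bound $T^*\tau_j\leq C$ on $F_j$ gives \eqref{odd}.

Since $\iint k(x-y)V_j(y)\dd\tau_j(x)\dd\tau_j(y)=\int V_j\check V_j\dd\tau_j$, letting $j\to\infty$ and then $\eps\to0$ proves \eqref{claim}.

\emph{Step 4: conclusion.} On $n^\perp$ we have $(k+\check k)*\mu=[k]\psi$. By Lemma~\ref{prune}(a) and (c), $\norm{V_j+\check V_j-[k]\psi}_{\Lp^2(\tau_j)}\to0$. Moreover,
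\[
\int\psi(V_j-\check V_j)\dd\tau_j=\iint k(x-y)(\psi(x)-\psi(y))\dd\tau_j(x)\dd\tau_j(y)=O(\delta_j),
\]
because $|x-y|\leq C\delta_j$ on the relevant pairs. Thus $\int\psi V_j\dd\tau_j\to\frac12[k]\int\psi^2\dd\mu$. Inserting $\check V_j=[k]\psi-V_j+o(1)$ in \eqref{claim} gives $3\int V_j^2\dd\tau_j\to[k]^2\int\psi^2\dd\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jump}]
Fix a one-sided kernel $k\geq0$ with $[k]=1$. We first find the distribution of $V_j:=k*\tau_j$ under $\tau_j$. With the probability measure $\mathrm dq(e):=k(e)e_d^{-1}\dd e$, we have
\[
V_j(x)=\int Y_j(x,e)\dd q(e),\qquad Y_j(x,e):=e_d\int_0^\infty\tau_j(x-te)\dd t.
\]
For fixed $e$ write $x=x'+te$ with $x'\in n^\perp$. Then $\mathrm dx=e_d\dd t\dd x'$ and $\partial_tY_j=e_d\tau_j$. For continuous $\varphi$, a change of variables on each line gives
\begin{equation}\label{uniform}
\int\varphi(x',Y_j(x,e))\dd\tau_j(x)=\int_{n^\perp}\int_0^{e_dX_e\tau_j(x')}\varphi(x',\theta)\dd\theta\dd x'.
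\end{equation}
By Lemma~\ref{prune}(b), the upper limit of integration converges to $\psi(x')\leq1$ in $\Lp^2(\mathrm dq\dd x')$. It vanishes for $x'$ outside a fixed compact set. For $\bar Y_j:=\min\{Y_j,1\}$ we deduce that
\[
\iint(Y_j-\bar Y_j)\dd q\dd\tau_j\to0,\qquad\iint\bar Y_j^2\dd q\dd\tau_j\to\frac13\int\psi^2\dd\mu.
\]
Since $V_j$ is bounded on $F_j$ and is the $q$-average of $Y_j$, Lemma~\ref{moment} gives
\[
\iint(\bar Y_j-V_j)^2\dd q\dd\tau_j=\iint\bar Y_j^2\dd q\dd\tau_j-\int V_j^2\dd\tau_j+o(1)\to0.
\]
Thus $Y_j-V_j\to0$ in $\Lp^1(q\otimes\tau_j)$. Also $|x-x'|\leq C\delta_j$ on $F_j$. By \eqref{uniform}, the image of $\tau_j$ under $x\mapsto(x,V_j(x))$ converges narrowly to the measure $\mathrm dx'\dd\theta$ on $\{(x',\theta):x'\in n^\perp,\ 0<\theta<\psi(x')\}$. This measure does not charge $\partial B_1\times\R$, and $\psi=1$ on $B_1$. As $\norm{\mu_j-\tau_j}_1\to0$, it remains to show that
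\begin{equation}\label{segment}
\int|\psi v_j-\psi a_0-aV_j|\dd\tau_j\to0.
\end{equation}

Take a one-sided $K$ in Lemma~\ref{lemK}. Apply the formula $U=K*\A U$ at the origin to $U=aG(x_d)$ with $G\in\Cc^\infty(\R)$, cut off outside a large ball. This shows that $[KP]=a$. By \eqref{localise},
\[
\psi v_j=KP*\tau_j+K*\big(P(\mu_j-\tau_j)-g_j\big)-K*b.
\]
Lemma~\ref{moment}, applied to the components of $KP-ak$, gives $\norm{KP*\tau_j-aV_j}_{\Lp^2(\tau_j)}\to0$. The second term tends to zero in $\Lp^1(\tau_j)$ by Lemma~\ref{prune}(a). Finally, in the sense of distributions the identity converges to $\psi v=KP*\mu-K*b$, and $KP*\mu$ vanishes on $\{x_d<0\}$. The continuous function $-K*b$ therefore equals $\psi a_0$ on $\{x_d\leq0\}$. Since $\delta_j\to0$, this proves \eqref{segment}.
\end{proof}

\section{Liftings and the critical embedding}\label{seclift}

\begin{proof}[Proof of Theorem~\ref{lift}]
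Put $\lambda:=|\A u|$. Then $\lambda$-almost every $x_0$ is a Lebesgue point of $p_u$, with a unit value $P$, and admits radii $R_i\to0$ such that
\[
\lambda(B(x_0,2R_i))\leq C\lambda(B(x_0,R_i)),\qquad\lambda(\partial B(x_0,R_i))=\lambda(\partial B(x_0,2R_i))=0.
\]
We define rescalings $S_iw(x):=\rho_i^{-1}(w-\pi_i)(x_0+R_ix)$. By (F4), only two cases need to be considered.
\begin{itemize}
\item If $x_0\notin\Theta_u$, let $\rho_i:=R_i^{1-d}\lambda(B(x_0,R_i))\to0$, and take $\pi_i$ from (F1) for $u$ on $B(x_0,2R_i)$. By (F3), after passing to a subsequence, $(S_iu)$ is $P$-aligned.
\item If $x_0\in J_u$, let $\pi_i:=0$ and $\rho_i:=\rho:=|\A(n_u)(u^+-u^-)|(x_0)$. For $\lambda$-almost every such $x_0$, the sequence $(S_iu)$ is $P$-aligned, with a limit as in Proposition~\ref{jump} for $n=n_u(x_0)$, $a_0=u^-(x_0)/\rho$ and $a=(u^+-u^-)(x_0)/\rho$.
\end{itemize}
In both cases $|\A S_iu|(B_1)$ has a positive limit.

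(i) For $t>0$ let $\Sigma_t$ be the set of $x$ such that
\[
\inf_{c\in\R^m}\limsup_{r\to0}r^{-d}\int_{B(x,r)}|u-c|\dd y>t.
\]
The map $u$ has an approximate limit at each point outside $\bigcup_t\Sigma_t$. Let $x_0\notin\Theta_u$ be as above. If $x\in B_1$ and $x_0+R_ix\in\Sigma_t$, then $\mathcal N(S_iu)(x)>t/\rho_i$, because $\pi_i$ is continuous. Corollary~\ref{tight} gives
\[
\lambda(\Sigma_t\cap B(x_0,R_i))/\lambda(B(x_0,R_i))\to0.
\]
By the Besicovitch differentiation theorem, $\lambda(\Sigma_t\setminus\Theta_u)=0$. Together with (F4), this proves (i).

For the other two parts we use a common observation. Let $\varphi_j$ be uniformly bounded Borel functions on $\Omega$. Along a subsequence, $\varphi_j|\A u_j|$ converges narrowly to $h\lambda$ for a bounded function $h$. For fixed $i$, we have $S_iu_j\to S_iu$ strictly on $B_2$ as $j\to\infty$. If $x_0$ is also a Lebesgue point of $h$ and $j_i\to\infty$ fast enough, then $v_i:=S_iu_{j_i}$ is $P$-aligned with the same limit as $(S_iu)$, and
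\begin{equation}\label{blowup}
h(x_0)=\lim_{i\to\infty}\frac1{|\A v_i|(B_1)}\int_{B_1}\varphi_{j_i}(x_0+R_ix)\dd|\A v_i|(x).
\end{equation}

(iii) Let $\Hd_\infty(N_j)\to0$ and take $\varphi_j:=\one_{N_j}$. We may choose $j_i$ so that the sets $N_i':=(N_{j_i}-x_0)/R_i$ also have vanishing content. By the definition of $\mathcal N$, for large $i$,
\[
|\A v_i|(N_i'\cap B_1)\leq CM\Hd_\infty(N_i')+|\A v_i|(\{\mathcal Nv_i>M\}).
\]
Corollary~\ref{tight} and \eqref{blowup} give $h=0$, so $|\A u_j|(N_j)\to0$. Applying this to subsequences of $(u_j)$ and to constant sequences proves (iii).

(ii) By (F2) and a diagonal argument, we may assume that the $u_j$ are smooth. Take $\varphi_j:=\Phi(u_j)$ with $\Phi$ bounded and Lipschitz. At jump points, \eqref{blowup} and Proposition~\ref{jump} give $h(x_0)=\int_0^1\Phi(u^\theta(x_0))\dd\theta$.

If $x_0\notin\Theta_u$, we may assume by (i) that $\tilde u(x_0)$ exists. The polynomials $\pi_i(x_0+R_i\,\cdot)=u(x_0+R_i\,\cdot)-\rho_iS_iu$ converge to $\tilde u(x_0)$ in $\Lp^1(B_2)$. Their degree is bounded, so they converge uniformly. By Corollary~\ref{tight}, $|\A v_i|(B_1\cap\{\rho_i|v_i|>t\})\to0$ for every $t>0$. Hence $h(x_0)=\Phi(\tilde u(x_0))$.

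We have proved that $\Phi(u_j)|\A u_j|\to(\int_0^1\Phi(u^\theta)\dd\theta)\lambda$ narrowly. The $(x,y)$-marginals of $\Gamma[u_j]$ therefore converge narrowly to that of $\Gamma[u]$. Given $\delta>0$, choose $p\in\Cc(\Omega;\R^l)$ with $\int|p_u-p|\dd\lambda<\delta$. By Reshetnyak's theorem, $\int|p_{u_j}-p|\dd|\A u_j|<\delta$ for large $j$. In a bounded Lipschitz test function on $\Omega\times\R^m\times\R^l$ we may thus replace the last variable by $p(x)$, at a cost of $O(\delta)$. This proves (ii).
\end{proof}

The next statement is proved for the gradient in~\cite{RS} by concentration-compactness. A partition of unity gives it directly.

\begin{proposition}\label{embed}
If $u_j\to u$ strictly in $\BVA(\Omega)$, then $u_j\to u$ in $\Lp^{1^*}(\Omega;\R^m)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Since $|\A u|$ has no atoms, a fine enough grid carries a smooth partition of unity $(\chi_i)$, with overlap bounded in terms of $d$, such that $\int_\Omega\chi_i\dd|\A u|\leq\delta$ for all $i$. Apply (F3) to $\chi_i(u_j-u)$ and use that $u_j\to u$ in $\Lp^1$ and $|\A u_j|\to|\A u|$ narrowly. This gives
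\[
\limsup_j\norm{u_j-u}_{1^*}^{1^*}\leq C\sum_i\Big(2\int_\Omega\chi_i\dd|\A u|\Big)^{1^*}\leq C\delta^{1^*-1}|\A u|(\Omega).\qedhere
\]
\end{proof}

\section{General integrands and counterexamples}\label{secfinal}

\begin{proof}[Proof of the first part of Theorem~\ref{main}]
By (H2), $f^\infty(x,y,A)=\lim_{t\to\infty}f(x,y,tA)/t$ exists for all $y$, all $A\in\Lambda_\A$ and all $x$ outside the $\Hd$-null set $\bigcap_iN_{1/i}$. It is Borel, and $|f^\infty|\leq C|A|$ by (H1). By (F3)--(F5) and Theorem~\ref{lift}(i), $\mathcal F$ is well defined and finite.

By (F2) and a diagonal argument, it suffices to show that every smooth sequence $u_j\to u$ converging area-strictly has a subsequence with $\mathcal F[u_j]\to\mathcal F[u]$.

\emph{Step 1: the regular part.} Reshetnyak's theorem for $(\mathcal L^d,\A u_j)$ gives
\[
\int_\Omega\min\{|\A u_j-w|,1\}\dd x\to\int_\Omega\min\{|\A^au-w|,1\}\dd x\qquad\text{for }w\in\Cc(\Omega;\R^l).
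\]
Letting $w$ approximate $\A^au$, we see that $\A u_j\to\A^au$ in measure. By Proposition~\ref{embed} we may pass to a subsequence such that $(u_j,\A u_j)\to(u,\A^au)$ almost everywhere and
\[
|f(x,u_j,\A u_j)|\leq\beta(x)+C_0|\A u_j|
\]
for an integrable function $\beta\geq1$, where $C_0$ is the constant in (H1). For fixed $M$, dominated convergence gives
\[
\int_{\{|\A u_j|\leq M\beta\}}|\A u_j-\A^au|+|f(x,u_j,\A u_j)-f(x,u,\A^au)|\dd x\to0.
\]
This remains true for $M=M_j\geq1$ tending to infinity slowly enough. The sets $E_j:=\{|\A u_j|>M_j\beta\}$ have vanishing Lebesgue measure. Hence $\one_{\Omega\setminus E_j}\A u_j\to\A^au$ in $\Lp^1$, and
\[
\int_{\Omega\setminus E_j}f(x,u_j,\A u_j)\dd x\to\int_\Omega f(x,u,\A^au)\dd x.
\]

\emph{Step 2: the singular part.} On $\Omega\times\R^m\times\mathbb S^{l-1}\times[0,1]$ consider the image measures
\[
\nu_j:=\big(x,u_j,p_{u_j},|\A u_j|^{-1}\big)_\sharp\big(|\A u_j|\llcorner E_j\big),\qquad\nu:=\big(x,u^\theta,p_u,0\big)_\sharp\big(|\A^su|\otimes\mathcal L^1\llcorner[0,1]\big).
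\]
By Step 1, the part of $\Gamma[u_j]$ over $\Omega\setminus E_j$ converges narrowly to the part of $\Gamma[u]$ generated by $\A^au$. Subtracting this from Theorem~\ref{lift}(ii), and using $|\A u_j|^{-1}\leq M_j^{-1}$ on $E_j$, we find that $\nu_j\to\nu$ narrowly.

For $t>0$ let $g(x,y,A,t)$ be $tf(x,y,A/t)$ truncated at $\pm(C_0+1)$. The truncation has no effect on $E_j$, so $\int_{E_j}f(x,u_j,\A u_j)\dd x=\int g\dd\nu_j$. Fix $\eps>0$. Let $\bar g$ be the upper semicontinuous envelope of the function which equals $g$ where $t>0$ and $x\notin N_\eps$, and equals $-(C_0+1)$ elsewhere. By (H2), $\bar g(x,y,A,0)=f^\infty(x,y,A)$ for $x\notin N_\eps$ and $A\in\Lambda_\A$. Since $\limsup_j\int\bar g\dd\nu_j\leq\int\bar g\dd\nu$, (F5) gives
\[
\limsup_j\int g\dd\nu_j\leq\int f^\infty\dd\nu+2(C_0+1)\Big(|\A u|(N_\eps)+\sup_j|\A u_j|(N_\eps)\Big).
\]
The last term tends to zero with $\eps$ by Theorem~\ref{lift}(iii). The same argument applies to $-f$. Hence $\int_{E_j}f(x,u_j,\A u_j)\dd x$ converges to $\int f^\infty\dd\nu$, which is the second term of \eqref{functional}.
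\end{proof}

The next two examples prove the second part of Theorem~\ref{main}. Suppose that $\A$ is not $\C$-elliptic, so that $\A(\zeta)a=0$ for some nonzero $\zeta=\xi_1+\mathrm i\xi_2$ and $a=a_1+\mathrm ia_2$. If $\A$ is not elliptic, we take $\zeta$ and $a$ real. If $\A$ is elliptic, neither $\zeta$ nor $a$ can be a complex multiple of a real vector. In that case both pairs $\xi_1,\xi_2$ and $a_1,a_2$ are linearly independent.

\begin{example}
The maps $w_j:=\operatorname{Re}(a\exp(j\zeta\cdot x))$ satisfy $\A w_j=0$, and $|w_j|$ is comparable to $\exp(j\xi_1\cdot x)$ with $\xi_1\neq0$. Let $p>1$. The maps $u_j:=w_j/\norm{w_j}_{\Lp^p(\Omega)}$ tend to zero locally uniformly in $\Omega$ and are bounded in $\Lp^p$, so they tend to zero in $\Lp^1$. Thus $u_j\to0$ area-strictly, although $\int_\Omega|u_j|^p\dd x=1$.
\end{example}

\begin{example}
Let $\A$ be elliptic but not $\C$-elliptic. Then $\A(\xi_1)a_1=\A(\xi_2)a_2=:P\neq0$ and $\A(\xi_1)a_2=-\A(\xi_2)a_1$. For a real function $\varphi$ on $\R^2\cong\C$, it follows that
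\[
u_\varphi(x):=(a_1\partial_1\varphi+a_2\partial_2\varphi)(\zeta\cdot x)\qquad\text{satisfies}\qquad\A u_\varphi=P\,(\Delta\varphi)(\zeta\cdot x).
\]
After a translation, the hyperplane $\xi_2^\perp$ meets $\Omega$ and intersects $\partial\Omega$ in an $\Hd$-null set. Let $\varphi(z):=|\operatorname{Im}z|$, so that $u_\varphi$ is a flat jump. Its mollifications converge to it area-strictly and are uniformly bounded.

Now let $\varphi_j$ be a radial mollification, at scale $j^{-2}$, of $j^{-1}\log|\sin(jz)|$. Then $\varphi_j\to\varphi$ in $\mathrm W^{1,1}_{\rm loc}$ and $\Delta\varphi_j\geq0$, so $u_{\varphi_j}\to u_\varphi$ strictly. The convergence is area-strict because $\A u_\varphi$ is singular. The function $\Delta\varphi_j$ consists of identical bumps on the discs of radius $j^{-2}$ about the points $z_0\in(\pi/j)\mathbb Z$. On such a disc,
\[
\nabla\varphi_j(z)=jG(j^2(z-z_0))+O(1),
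\]
where $G$ is the gradient of the mollified logarithm and vanishes only at $0$. Hence $\int_\Omega\Phi(u_{\varphi_j})|\A u_{\varphi_j}|\dd x\to0$ for every $\Phi\in\Cc^\infty(\R^m)$. If $\Phi=1$ on a large enough ball, the same functional tends to $|\A u_\varphi|(\Omega)>0$ along the mollifications of $u_\varphi$. It therefore has no area-strictly continuous extension.
\end{example}

Our last example shows that (H2) is necessary for integrands which depend only on $A$. As $\A u$ takes its values in the span of $\Lambda_\A$, we assume that this span is $\R^l$.

\begin{example}\label{exrec}
Let $f=f(A)$ be continuous with linear growth, and suppose that \eqref{basic} has an area-strictly continuous extension. Let $A_j\to P=\A(n)a$ with $|n|=1$, and let $t_j\to\infty$. Choose coordinates in which $x\cdot n=x_d$, the hyperplane $n^\perp$ meets $\Omega$, and $\Hd(\partial\Omega\cap n^\perp)=0$. There are matrices $Q_j\to0$ in $\R^{m\times d}$ such that $\A$ maps the linear function $Q_jx$ to $A_j-P$.

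Take $G_j\in\mathrm C^\infty(\R)$ with $G_j(0)=0$ and $\one_{(1/j,1-1/j)}\leq G_j'\leq\one_{(0,1)}$. Take smooth, uniformly bounded maps $w_j\colon\R^d\to\R^d$ which are $1$-periodic in $x_1,\dots,x_{d-1}$ and supported in $\{0<x_d<1\}$, with $\nabla w_j=I$ on a subset of the unit cube whose measure tends to $1$. By letting this measure tend to $1$ slowly, we can ensure that $|Q_j|\norm{\nabla w_j}_\infty\to0$. Then
\[
u_j(x):=aG_j(t_jx_d)+Q_jw_j(t_jx)
\]
converges area-strictly to $a\one_{\{x_d>0\}}$. The function $\A u_j$ is $O(t_j)$, vanishes outside the slab $\{0<x_d<1/t_j\}$, and equals $t_jA_j$ on all but a vanishing proportion of it. Therefore
\[
\int_\Omega f(\A u_j)\dd x=f(0)|\Omega|+\Hd(\Omega\cap n^\perp)\frac{f(t_jA_j)}{t_j}+o(1).
\]
The left hand side has a limit which does not depend on the choice of $(A_j)$ and $(t_j)$. Thus $f^\infty(P)$ exists in the sense of (H2).
\end{example}

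\end{document}
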